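\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fld}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\oE}{\mathcal{E}_A}
\newcommand{\oQC}{\mathcal{QC}}
\newcommand{\oQO}{\mathcal{QO}}
\newcommand{\oQOC}{\mathcal{QOC}}
\newcommand{\feyn}{\mathbf{F}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cyc}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Modular operads, the master equation\\ and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
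\maketitle

\begin{abstract}
We give a short proof of Barannikov's theorem, as formulated by Doubek, Jur\v co and M\"unster: algebras over the Feynman transform of a modular operad are the solutions of a master equation in a generalized BV algebra.
All the nontrivial BV relations, as well as the relation $\partial^2=0$ in the Feynman transform, are obtained from one five-term identity for one element of degree zero.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the central theorem of the paper \cite{DJM} by Doubek, Jur\v co and M\"unster.
It is Theorem 20 there and goes back to Barannikov \cite{Bar}.
To a modular operad $\oP$ and a dg symplectic space $A$ it attaches a space with three operations $d$, $\Delta$, $\{\}$, and it makes two claims.
First, algebra structures on $A$ over the Feynman transform $\feyn\oP$ correspond to degree $0$ solutions of
\[ dS+\Delta S+\tfrac12\{S,S\}=0. \]
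Second, the operations satisfy the relations of a generalized BV algebra.
For suitable $\oP$ one gets the algebras of closed string field theory studied by Zwiebach \cite{Zw} and Markl \cite{Markl}, and the quantum $A_\infty$ relations of Herbst \cite{Herbst}.

Most of the work lies in the second claim.
In \cite{DJM}, the relation $\Delta^2=0$, the compatibility of $\Delta$ with the bracket and the Jacobi identity are each expanded on arbitrary graded arguments, and each expansion is cancelled by its own relabellings.
The subject is also treated by Kaufmann, Ward and Z\'u\~niga \cite{KWZ}, by Kaufmann and Ward \cite{KW} within Feynman categories, and by Dotsenko, Shadrin, Vaintrob and Vallette \cite{DSVV}.
The treatments closest to ours are \cite{KWZ} and \cite{DSVV}.
They place the operations on the totalisation of an arbitrary twisted modular operad, as we do, and derive the relations one at a time from the anticommutation of odd gluings.

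Here we make a single computation.
For $S$ of degree $0$ and $R=\Delta S+\frac12\{S,S\}$, we prove the Bianchi identity
\[ \Delta R+\{R,S\}=0. \]
Its left side has five terms and no Koszul signs, and one renaming of labels shows that it equals its own negative (Lemma \ref{bianchi}).
The three relations above are its linear, quadratic and cubic parts.
The first claim is proved by pushing forward a universal solution $U$, which avoids the structure constants and the sign count of \cite{DJM}.

The element $U$ also ties the two claims together.
The Bianchi identity for $U$ says exactly that the Feynman differential squares to zero (Corollary \ref{square}), so we need not quote that fact.
Conversely, a reader who accepts the Feynman transform as a dg operad, as the statement of the theorem does, can omit even the five-term computation (Remark \ref{converse}).
In Section \ref{strings} we read off the explicit axioms for closed, open and open-closed strings.
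\bigskip

The tools we use are known.
The universal solution is the universal twisting morphism of the cobar construction \cite{LV}, and reducing the first claim to generators is Barannikov's argument.
Encoding Lie-type relations by one equation on a generic even element is familiar from homological vector fields \cite{AKSZ}.
The passage from even to arbitrary elements is the ``even rules'' principle explained by Deligne and Morgan \cite{DM}.
We regard the totalisation as a limit, following \cite{KW}, and our subscript notation is Joyal's derivative of species \cite{Joyal}.
What we contribute is the shorter proof that results from combining them.
We take definitions and normalisations from \cite{DJM}, but none of its results.

\section{Conventions and notation}

\begin{enumerate}
\item Vector spaces are $\mathbb Z$-graded, over a field $\fld$ of characteristic $0$.
Differentials raise degree by $1$.
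Tensor products of maps and permutations of factors obey the Koszul rule, and $\tau$ exchanges the middle two of four factors.
\item $[n]=\{1,\dots,n\}$, and $A^{\ot C}$ is the tensor power of $A$ with factors indexed by a finite set $C$.
\item $V^\#$ is the dual of $V$.
The transpose of $h:V\to W$ is $h^\#\varphi=(-1)^{|h||\varphi|}\varphi h$.
\item If $V$ has a finite homogeneous basis $v_i$, let $u_V=\sum_i v_i\ot v_i^\#$.
The map $\kappa\mapsto(1\ot\kappa)u_V$ is an isomorphism $\Hom(V^\#,X)\cong V\ot X$ for every $X$.
For finite dimensional $V,W$ and $h:V\to W$,
\begin{equation}\label{transpose}
(1\ot h^\#)u_W=(h\ot1)u_V,\qquad u_{V\ot W}=\tau(u_V\ot u_W).
\end{equation}
\end{enumerate}

\section{Modular operads and the master equation}

\subsection{Modular and twisted modular operads}

A \emph{corolla} is a pair $(C,G)$ consisting of a finite set of labels and an integer.
It is \emph{stable} if $G\ge0$ and $2(G-1)+|C|>0$.
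A \emph{collection} assigns a graded vector space $\oP(C,G)$ to each corolla, functorially in bijections of $C$, and assigns zero to the unstable ones.
We write $\rho x$ for the action of a bijection $\rho$.

\begin{definition}\label{operad}
Consider a collection $\oP$ with equivariant maps, called \emph{gluings},
\begin{gather*}
\mu_{ab}:\oP(C_1\sqcup\{a\},G_1)\ot\oP(C_2\sqcup\{b\},G_2)\to\oP(C_1\sqcup C_2,G_1+G_2),\\
\xi_{ab}=\xi_{ba}:\oP(C\sqcup\{a,b\},G)\to\oP(C,G+1).
\end{gather*}
(In \cite{DJM}, $\mu_{ab}$ is written ${}_a\!\circ_b$.)
For four distinct labels $a,b,a',b'$ abbreviate
\[ \mu=\mu_{ab},\quad \xi=\xi_{ab},\quad \mu'=\mu_{a'b'},\quad \xi'=\xi_{a'b'}. \]
Impose the following axioms wherever both sides are defined:
\begin{enumerate}
\item $\mu_{ab}(x,y)=(-1)^{|x||y|}\mu_{ba}(y,x)$,
\item $\xi\xi'=\epsilon\,\xi'\xi$,
\item $\xi\mu'=\epsilon\,\xi'\mu$,
\item $\mu(\xi'\ot1)=\epsilon\,\xi'\mu$,
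\item $\mu(1\ot\mu')=\epsilon\,\mu'(\mu\ot1)$.
\end{enumerate}
A \emph{derivation} is an equivariant map $d$ of degree $1$ with $d\xi=\epsilon\,\xi d$ and $d\mu=\epsilon\,\mu(d\ot1+1\ot d)$.
Given a derivation with $d^2=0$, we call $\oP$ a \emph{modular operad} if the gluings have degree $0$ and $\epsilon=1$, and a \emph{twisted modular operad} if they have degree $1$ and $\epsilon=-1$.

A \emph{graded morphism} is an equivariant degree $0$ map commuting with the gluings.
A \emph{morphism} also commutes with $d$.
\end{definition}

Let $\oP$ be a modular operad and $\oT$ a twisted one.
The spaces $\oP(C,G)\ot\oT(C,G)$ form a twisted modular operad $\oP\ot\oT$ with gluings $\xi\ot\xi$ and $(\mu\ot\mu)\tau$, since each axiom is the tensor product of the corresponding axioms of the factors.
The maps $d_\oP\ot1$ and $1\ot d_\oT$ are anticommuting derivations of square zero.
As in \cite{DJM}, we take
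\[ d=d_\oP\ot1-1\ot d_\oT. \]

\subsection{Endomorphism operad}

A \emph{dg symplectic space} is a finite dimensional complex $A$ with a nondegenerate antisymmetric form $\omega$ of degree $-1$ such that $\omega(d\ot1+1\ot d)=0$.
Choose a homogeneous basis $e_i$, let $(\omega^{ij})$ be inverse to $(\omega(e_i,e_j))$, and put
\[ \pi=\sum_{i,j}(-1)^{|e_j|}\omega^{ij}e_i\ot e_j. \]
The conditions on $\omega$ make $\pi$ symmetric, closed and of degree $1$.
Let $\iota_{ab}:A^{\ot C}\to A^{\ot(C\sqcup\{a,b\})}$ send $v$ to $\pi\ot v$, with $\pi$ in the slots $a,b$.
For stable $(C,G)$ define
\[ \oE(C,G)=(A^{\ot C})^\#,\qquad \xi_{ab}=\iota_{ab}^\#,\qquad \mu_{ab}(f,g)=\xi_{ab}(f\cdot g), \]
with the transposed differential.
Here $f\cdot g$ is the product of forms in disjoint sets of slots.

This is a twisted modular operad.
Axiom 1 and $\xi_{ab}=\xi_{ba}$ hold because $\pi$ is symmetric, and $d$ is a derivation because $\pi$ is closed.
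Each of Axioms 2--5 is the equation $\xi\xi'=-\xi'\xi$ applied to the product of the arguments, and this equation holds because $\pi$ is odd.

An \emph{algebra} on $A$ over a twisted modular operad $\oT$ is a morphism $\oT\to\oE$.

\subsection{Feynman transform}

We recall the construction of Getzler and Kapranov \cite[Section 5]{GK}.
Its differential is described on generators, as in \cite[Section 4]{Bar}.

\begin{definition}
Let $\oP$ be a modular operad with all $\oP(C,G)$ finite dimensional.
Apart from its differential, $\feyn\oP$ is the free twisted modular operad on the collection $\oP^\#$.
That is, it is generated by $\oP^\#$ under the gluings, and every equivariant degree $0$ map $\oP^\#\to\oT$ extends uniquely to a graded morphism $\feyn\oP\to\oT$.
The differential is the derivation $\partial$ whose restriction to $\oP(C,G)^\#$ is
\begin{equation}\label{partial}
\partial=d_\oP^\#+\xi_{ab}\,\xi_{ab}^\#+\frac12\sum_{\substack{C_1\sqcup C_2=C\\ G_1+G_2=G}}\mu_{ab}\,\mu_{ab}^\# .
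\end{equation}
The transposed gluings are those of $\oP$, and the others are those of $\feyn\oP$.\footnote{Each ordered decomposition is counted once. A comment following Theorem 16 of \cite{DJM} doubles the term with $C_1=C_2=\emptyset$ and $G_1=G_2$. The single count is the one that matches the bracket in Theorem 20 there, and the one used in its proof.}
\end{definition}

We will not use $\partial^2=0$ before proving it in Corollary \ref{square}.

\subsection{The Bianchi identity}

Let $\oT$ be a twisted modular operad.
Denote by $\Tot\oT$ the graded space of families $f$ of elements $f(C,G)\in\oT(C,G)$ such that $\rho f(C,G)=f(D,G)$ for every bijection $\rho:C\to D$.
Restriction to the sets $[n]$ identifies, in each degree,
\[ \Tot\oT=\prod_{n,G}\oT([n],G)^{\Sigma_n}. \]

A subscript on a family adds a label:
\[ f_a(C,G)=f(C\sqcup\{a\},G),\qquad f_{ab}=(f_a)_b=(f_b)_a,\qquad\text{and so on.} \]
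Families $x,y$ carrying such extra labels are glued by the formulas
\begin{align*}
(\xi_{ab}x)(C,G)&=\xi_{ab}\,x(C,G-1),\\
\mu_{ab}(x,y)(C,G)&=\sum_{\substack{C_1\sqcup C_2=C\\ G_1+G_2=G}}\mu_{ab}\big(x(C_1,G_1),y(C_2,G_2)\big).
\end{align*}
The sum is finite, and $C$ is always taken disjoint from the labels named in an expression.
There are three rules for computing with these expressions.
\begin{itemize}
\item The identities of Definition \ref{operad} hold, since they hold summand by summand.
\item Labels that have been glued can be renamed, since the gluings are equivariant and elements of $\Tot\oT$ are compatible with bijections.
\item An added label lies either in $C_1$ or in $C_2$, which gives the Leibniz rule
\begin{equation}\label{leibniz}
(\xi'x)_a=\xi'x_a,\qquad \mu'(x,y)_a=\mu'(x_a,y)+\mu'(x,y_a).
\end{equation}
\end{itemize}

\begin{definition}\label{operations}
On $\Tot\oT$, let $d$ act componentwise, and let
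\[ \Delta f=\xi_{ab}f_{ab},\qquad \{f,g\}=\mu_{ab}(f_a,g_b). \]
For $S$ of degree $0$, put $R(S)=\Delta S+\frac12\{S,S\}$.
\end{definition}

By equivariance, these operations do not depend on $a,b$ and take values in $\Tot\oT$.
For the operad $\oP\ot\oE$, evaluating them at $C=[n]$ gives the formulas of \cite[Definition 18]{DJM}.

\begin{lemma}\label{bianchi}
If $S\in\Tot\oT$ has degree $0$ and $R=R(S)$, then $\Delta R+\{R,S\}=0$.
\end{lemma}

\begin{proof}
Apply \eqref{leibniz} to $R=\xi'S_{a'b'}+\frac12\mu'(S_{a'},S_{b'})$.
The two terms coming from $\mu'$ agree, by Axiom 1 and the renaming $a'\leftrightarrow b'$.
Hence
\[ R_a=\xi'S_{aa'b'}+\mu'(S_{aa'},S_{b'}). \]
Applying \eqref{leibniz} again, we find that $\Delta R+\{R,S\}=\xi R_{ab}+\mu(R_a,S_b)$ equals
\begin{equation}\label{five}
\begin{split}
&\xi\xi'S_{aba'b'}+\xi\mu'(S_{aa'},S_{bb'})\\
&\qquad+\big[\xi\mu'(S_{aba'},S_{b'})+\mu(\xi'S_{aa'b'},S_b)\big]+\mu\big(\mu'(S_{aa'},S_{b'}),S_b\big).
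\end{split}
\end{equation}
Exchange the primed and the unprimed labels.
This is a renaming, so it preserves \eqref{five}.
It also negates the first term by Axiom 2, the second by Axiom 3 and the square bracket by Axiom 4.
It negates the last term by Axioms 1 and 5: for $x=S_{aa'}$, $y=S_b$, $z=S_{b'}$, all of degree $0$,
\[ \mu'(\mu(x,y),z)=\mu'(\mu_{ba}(y,x),z)=-\mu_{ba}(y,\mu'(x,z))=-\mu(\mu'(x,z),y). \]
So \eqref{five} is zero.
\end{proof}

\subsection{Barannikov's theorem}

The case $\oT=\oE$ of the next statement is \cite[Theorem 20]{DJM}.

\begin{theorem}[\cite{Bar,DJM}]\label{main}
Let $\oP$ be a modular operad with finite dimensional components, let $\oT$ be a twisted modular operad, and let
\[ P=\Tot(\oP\ot\oT)=\prod_{n,G}\big(\oP([n],G)\ot\oT([n],G)\big)^{\Sigma_n}. \]
\begin{enumerate}
\item Morphisms $\feyn\oP\to\oT$ are in bijection with the degree $0$ elements $S\in P$ such that
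\[ dS+\Delta S+\tfrac12\{S,S\}=0. \]
\item $P$ is a generalized BV algebra. That is, $d$, $\Delta$, $\{\}$ have degree $1$, the bracket is graded symmetric,
\begin{equation}\label{easy}
d^2=0,\qquad d\Delta+\Delta d=0,\qquad d\{\}+\{\}(d\ot1+1\ot d)=0,
\end{equation}
and the three maps
\[ B_1=\Delta^2,\qquad B_2=\Delta\{\}+\{\}(\Delta\ot1+1\ot\Delta),\qquad B_3=\{\}(\{\}\ot1)(1+\sigma+\sigma^2) \]
vanish, where $\sigma$ permutes three factors cyclically.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The elements $U(C,G)=u_{\oP(C,G)}$ form a family $U\in\Tot(\oP\ot\feyn\oP)$ of degree $0$.
By freeness and the isomorphism $\Hom(V^\#,X)\cong V\ot X$, the assignment
\[ \alpha\mapsto S=(1\ot\alpha)U \]
is a bijection from graded morphisms $\feyn\oP\to\oT$ to degree $0$ elements of $P$.
Apply \eqref{partial} to the second factor of $U$, and move the transposed maps to the first factor by \eqref{transpose}.
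The three summands become $(d_\oP\ot1)U$, $\Delta U$ and $\frac12\{U,U\}$, so
\begin{equation}\label{universal}
(1\ot\partial)U=(d_\oP\ot1)U+R(U).
\end{equation}
Now apply $1\ot\alpha$, which commutes with the gluings and with $d_\oP\ot1$, and subtract $(1\ot d_\oT)S$:
\[ \big(1\ot(\alpha\partial-d_\oT\alpha)\big)U=dS+R(S). \]
Thus the master equation holds if and only if $\alpha\partial=d_\oT\alpha$ on the generators $\oP^\#$.
As $\partial$ and $d_\oT$ are derivations, this is equivalent to $\alpha\partial=d_\oT\alpha$ everywhere.

2. We prove the claim for $\Tot\mathcal Q$, for every twisted modular operad $\mathcal Q$.
The bracket is symmetric by Axiom 1, and \eqref{easy} holds because $d$ is a derivation of square zero.
On arguments of degree $0$ each $B_k$ is symmetric, and Lemma \ref{bianchi} reads
\[ B_1(S)+\tfrac1{2!}B_2(S,S)+\tfrac1{3!}B_3(S,S,S)=0. \]
Let $f_1,\dots,f_k$ have degree $0$, and put $S=t_1f_1+\dots+t_kf_k$ with $t_i\in\fld$.
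The coefficient of $t_1\cdots t_k$ gives $B_k(f_1,\dots,f_k)=0$.

For $f_i$ of arbitrary degrees, let $\Lambda$ be the free graded commutative algebra on generators $\lambda_i$ of degrees $-|f_i|$.
Extension of scalars gives a twisted modular operad $\Lambda\ot\mathcal Q$, and the families $\lambda_i\ot f_i$ have degree $0$.
By the case just proved and the Koszul rule,
\[ 0=B_k(\lambda_1\ot f_1,\dots,\lambda_k\ot f_k)=(-1)^{\sum_{i<j}|f_i||f_j|}\,\lambda_1\cdots\lambda_k\ot B_k(f_1,\dots,f_k). \]
Since $\lambda_1\cdots\lambda_k\ne0$, we conclude that $B_k=0$.
\end{proof}

\begin{corollary}\label{square}
The derivation $\partial$ of $\feyn\oP$ satisfies $\partial^2=0$.
\end{corollary}

\begin{proof}
Put $R=R(U)$ and $d=d_\oP\ot1-1\ot\partial$, so that \eqref{universal} says $dU=-R$.
Since $d$ is a derivation,
\begin{equation}\label{link}
(1\ot\partial^2)U=d^2U=-dR=\Delta dU+\{dU,U\}=-\big(\Delta R+\{R,U\}\big).
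\end{equation}
This vanishes by Lemma \ref{bianchi}, in which the differential plays no role.
So $\partial^2$ is zero on generators.
Its kernel is closed under the gluings, because $\partial^2\xi=\xi\partial^2$ and $\partial^2\mu=\mu(\partial^2\ot1+1\ot\partial^2)$.
\end{proof}

\begin{remark}\label{converse}
Equation \eqref{link} can also be read in the other direction.
If $\partial^2=0$ is taken from \cite{GK}, it gives the Bianchi identity for $U$.
Applying $1\ot\alpha$ then gives it for every degree $0$ element of $\Tot(\oP\ot\oT)$ and every $\oT$.
This suffices for the second part of Theorem \ref{main}, because $\Lambda\ot(\oP\ot\oT)\cong\oP\ot(\Lambda\ot\oT)$.
\end{remark}

\begin{remark}\label{colours}
The proof also covers the $2$-coloured operads of \cite{DJM}.
There each label is open or closed, bijections preserve colours, only labels of equal colour are glued, and $G$ may be a half-integer.
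The operad $\oE$ uses one symplectic space for each colour.
In \eqref{partial} and Definition \ref{operations} one sums over the common colour of $a,b$.
Then \eqref{five} is summed over the colours of both pairs, and exchanging the pairs negates this sum as before.
No other step changes.
\end{remark}

\section{The string operads and their algebras}\label{strings}

The explicit axioms found in \cite{DJM} are coefficients of the master equation.

\subsection{\texorpdfstring{The operads $\oQC$, $\oQO$ and $\oQOC$}{The operads QC, QO and QOC}}

A \emph{cycle} $\cyc{u}$ is a word $u$ in distinct open labels, taken up to rotation.
The word may be empty.
Consider commutative monomials $q$ whose factors are cycles and closed labels.
The empty cycle is a factor different from $1$, and it may be repeated.
For stable $(C,G)$, the space $\oQOC(C,G)$ lies in degree $0$.
Its basis consists of the pairs $(q,g)$ such that $q$ involves exactly the labels of $C$, once each, $g\ge0$ is an integer, and
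\[ G=2g+\#\{\text{cycles}\}+\tfrac12\#\{\text{closed labels}\}-1. \]
Here cycles are counted with multiplicity.
The gluings of open labels are
\begin{gather*}
\xi_{ab}\big(\cyc{aubv}r,g\big)=\big(\cyc u\cyc v r,g\big),\qquad
\xi_{ab}\big(\cyc{au}\cyc{bv}r,g\big)=\big(\cyc{uv}r,g+1\big),\\
\mu_{ab}\big((\cyc{au}r_1,g_1),(\cyc{bv}r_2,g_2)\big)=\big(\cyc{uv}r_1r_2,g_1+g_2\big),
\end{gather*}
and those of closed labels are
\[ \xi_{ab}(abr,g)=(r,g+1),\qquad \mu_{ab}\big((ar_1,g_1),(br_2,g_2)\big)=(r_1r_2,g_1+g_2). \]
In every case one multiplies the monomials, exchanges the successors of $a$ and $b$ if they are open, and erases $a$ and $b$.
Such moves at disjoint pairs commute, and $g$ is determined by $q$ and $G$.
Hence the axioms of a modular operad hold.

The operad $\oQO$ is the part with no closed labels and at least one cycle, equipped with the open gluings.
The operad $\oQC$ is the part with no cycles, equipped with the closed gluings and regraded by $G=g$.

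\subsection{Axioms for the algebras}

\begin{theorem}\label{explicit}
An algebra over $\feyn\oQOC$ is the same as a family of degree $0$ forms $f^g_q\in\oE(C,G)$, indexed by the basis elements $(q,g)$, such that $f^g_{\rho q}=\rho f^g_q$ and
\begin{align*}
df^g_q={}&\sum_{q=\cyc u\cyc v r}\xi_{ab}f^g_{\cyc{aubv}r}
+\sum_{q=\cyc{uv}r}\xi_{ab}f^{g-1}_{\cyc{au}\cyc{bv}r}\\
&+\frac12\sum_{\substack{q=\cyc{uv}r_1r_2\\ g_1+g_2=g}}\mu_{ab}\big(f^{g_1}_{\cyc{au}r_1},f^{g_2}_{\cyc{bv}r_2}\big)\\
&+\xi_{ab}f^{g-1}_{abq}+\frac12\sum_{\substack{q=r_1r_2\\ g_1+g_2=g}}\mu_{ab}\big(f^{g_1}_{ar_1},f^{g_2}_{br_2}\big).
\end{align*}
The labels $a,b$ are open in the first two lines and closed in the last.
The sums run over words $u,v$ and monomials $r,r_1,r_2$, and forms with unstable index or negative genus are zero.
For $\feyn\oQO$ one keeps only the open terms, and for $\feyn\oQC$ only the closed ones.
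\end{theorem}

\begin{proof}
Write $S=\sum(q,g)\ot f^g_q$ in Theorem \ref{main} and Remark \ref{colours}.
Compatibility of $S$ with bijections means $f^g_{\rho q}=\rho f^g_q$.
The coefficient of $(q,g)$ in $dS$ is $-df^g_q$.
Its coefficient in $R(S)$ has one term for each basis element, or ordered pair of basis elements, that glues to $(q,g)$.
Reading a cycle from the letter $a$ or $b$ turns it into a word, so the displayed sums list each of these exactly once.
\end{proof}

An equivariant family is determined by one form for each orbit, invariant under the stabiliser.
Choosing orbit representatives gives the loop homotopy algebras of \cite{Markl} for $\oQC$, and the quantum $A_\infty$ algebras of \cite[Theorem 36]{DJM} for $\oQO$.
Summing over words makes a separate treatment of empty cycles unnecessary.

\subsection{Relation to Herbst's equations}

Consider an algebra over $\feyn\oQO$ with $d=0$ in which $f^g_q=0$ whenever $q$ contains an empty cycle.
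Let $q$ contain no empty cycle.
The exchange $u\leftrightarrow v$ acts without fixed points on the index sets of the first two sums in Theorem \ref{explicit}.
It preserves their terms, because it amounts to the renaming $a\leftrightarrow b$.
Let $\sum'$ denote a sum over one index from each pair, and put $\mathcal F=-\frac12f$.
Then
\[
\sideset{}{'}\sum\xi_{ab}\mathcal F^g_{\cyc{aubv}r}
+\sideset{}{'}\sum\xi_{ab}\mathcal F^{g-1}_{\cyc{au}\cyc{bv}r}
=\frac12\sum\mu_{ab}\big(\mathcal F^{g_1}_{\cyc{au}r_1},\mathcal F^{g_2}_{\cyc{bv}r_2}\big).
\]
On a tensor $x_1\ot\dots\ot x_n$, each term carries the Koszul sign of rearranging $\pi\ot x_1\ot\dots\ot x_n$ into the order of its subscripts.
This is Herbst's minimal quantum $A_\infty$ relation \cite[Theorem 1]{Herbst}, in the form given in \cite[Theorem 42]{DJM}.

\end{document}
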